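\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dist}{dist}
\newcommand{\CFL}{\ensuremath{\mathsf{CFL}}}
\newcommand{\MAL}{\ensuremath{\mathsf{MAL}}}
\newcommand{\OPT}{\ensuremath{\mathtt{OPT}}}
\newcommand{\MIX}{\ensuremath{\mathtt{MIX}}}
\newcommand{\PROX}{\ensuremath{\mathtt{PROX}}}
\newcommand{\ALGone}{\ensuremath{\mathtt{ALG1}}}
\newcommand{\OFF}{\ensuremath{\mathtt{OFF}}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Chasing Convex Functions with Long-term Constraints:\\ General Norms and Finite Horizons}
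\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study convex function chasing with a long-term constraint, where a player serves one unit of demand over $T$ steps at marginal costs in $[L,U]$ and pays a switching cost of magnitude $\beta$. For weighted $\ell_1$ norms, Lechowicz et al.\ identified $\alpha=\Theta(\sqrt{U/L}+\beta/L)$ as the optimal deterministic competitive ratio, and asked about other norms and metrics. We attain $\alpha$ in every norm and every finite metric space, with a matching randomized lower bound for every monotone norm. We then show that the term $\beta/L$ is caused by very long horizons. In weighted $\ell_1^d$ we obtain the ratio $1+\sqrt{(U/L)(1+2\ln(1+dT))}$, whatever $\beta$ is. We determine the optimal finite-horizon ratio up to absolute constants in $\ell_1^d$, and up to logarithmic factors in every $\ell_p^d$. When $\beta=\Theta(U)$ and $d,T$ are large polynomials in $U/L$, it is $\widetilde\Theta((U/L)^{(2p-1)/(3p-1)})$, whereas $\alpha=\Theta(U/L)$.
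\end{abstract}

\section{Introduction}\label{sec:intro}

This paper studies how geometry and the time horizon affect \emph{convex function chasing with a long-term constraint} (\CFL), a problem introduced by \citet{CFL}. An online player picks points of a normed space, each of which serves part of a fixed demand. The player pays a convex hitting cost, revealed online, and pays for the distance it moves. The motivating example is a computing job that is shifted across time and servers to reduce carbon emissions, with an overhead for each pause or migration.

The problem joins two lines of work. In \emph{online metric problems} there is no demand, and the optimal ratio for chasing convex bodies is linear in the dimension for every norm \citep{Sellke,Christianson}. In \emph{online search problems} there is no switching cost, and the optimal ratio for buying one unit at prices in $[L,U]$ is $\Theta(\sqrt{U/L})$ \citep{ElYaniv,Lorenz}.

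The closest results are as follows. Extending the one-dimensional work of \citet{OCS}, \citet{CFL} state that a pseudo-cost algorithm, \ALGone, has ratio $\alpha=\Theta(\sqrt{U/L}+\beta/L)$ for weighted $\ell_1$ norms and weighted stars, and that no deterministic algorithm does better. They leave other norms, the Euclidean one in particular, and general metrics open. \citet{SOAD} treat a related model with linear costs on $n$-point metrics, losing a factor $O(\log n)$ to a tree embedding. This leads to our first question: \emph{Can $\alpha$ be attained, with no loss, in every norm and every metric?}

The term $\beta/L$ is a second concern. It makes $\alpha$ comparable to the trivial ratio $U/L$ once $\beta$ is a constant fraction of $U$, and a similar linear term appears in later work \citep{OSDM}. The role of the horizon has been studied without switching costs \citep{Wang}, but we know of no result that uses it to remove this term. We therefore also ask: \emph{What is the optimal ratio when there are only $T$ steps?}

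\paragraph{Contributions.}
Section~\ref{sec:mix} answers the first question. Our algorithm \MIX{} is $\alpha$-competitive in every norm and every finite metric, and for monotone norms no randomized algorithm improves on it as $T\to\infty$. A new algorithm is needed even in $\ell_1$: we give an instance on which \ALGone{} has ratio $\Omega((U/L)^{3/4})$ although $\alpha\le\sqrt{U/L}$.

Section~\ref{sec:prox} goes below $\alpha$. Our algorithm \PROX{} has ratio $O(\sqrt{(U/L)\ln(1+dT)})$ in weighted $\ell_1^d$ and $\widetilde O(\sqrt{U/L})$ in every finite metric, and it need not know $T$. For $\ell_1^d$ we prove matching bounds for all $L,U,\beta,d$ and $T\ge2$. For $\ell_p^d$ our bounds match up to logarithms, and they show that the norm does matter at polynomial horizons. The worst-case exponent of $U/L$ is $1/2$ in $\ell_1$, $3/5$ in $\ell_2$ and $2/3$ in $\ell_\infty$.

Both algorithms build on earlier ideas. \MIX{} averages fixed-threshold policies. The link between random thresholds and one-way trading is due to \citet{ElYaniv}, and \citet{Static} use a random static price for multi-unit maximization. \PROX{} combines one threshold with a proximal step. Its regularizers are the shifted entropy of \citet{BCN}, the conditional entropy of \citet{CoesterLee}, and a potential designed here for $\ell_p$ that resembles those of parameter-free learning \citep{McMahan,Zhang}. A logarithm of the horizon also arises in adaptive regret with switching costs \citep{Daniely}.

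\section{Problem Formulation and Preliminaries}\label{sec:prob}

This section sets up both problems in general geometry and explains how the deadline is handled.

\paragraph{Convex function chasing with a long-term constraint.}
Fix a norm on $\mathbb R^d$, a set $X\subseteq\mathbb R^d_{\ge0}$, and a service function $c(x)=\sum_ic^ix^i$. At time $t\in[T]$ the player sees $f_t$ and chooses $x_t\in X$. The \emph{utilization} is $z_t=\sum_{\tau\le t}c(x_\tau)$, and a \emph{schedule} is a sequence with $z_T\le1$. With $x_0=x_{T+1}=0$, its cost is
\begin{equation}\label{eq:cost}
\sum_{t=1}^Tf_t(x_t)+M(x)+U(1-z_T),\qquad\text{where } M(x)=\sum_{t=1}^{T+1}\|x_t-x_{t-1}\|.
\end{equation}

\paragraph{Assumptions.}
The set $X$ is compact and convex with nonempty interior, and $0\le x\le x'\in X$ implies $x\in X$. The weights $c^i$ are nonnegative and not all zero, and $c(x)\le1$ on $X$. Each $f_t$ is convex, $f_t(0)=0$, and for known $0<L<U$,
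\begin{equation}\label{eq:grad}
L\,c(x'-x)\le f_t(x')-f_t(x)\le U\,c(x'-x)\qquad\text{for all } x\le x'\text{ in }X.
\end{equation}
We set $\beta=\max_{i:c^i>0}\|e_i\|/c^i$ and assume $2\beta<U-L$. The setting of \citet{CFL} is the case $X=X_\square:=\{x\in[0,1]^d:c(x)\le1\}$ with the norm $\|x\|_w=\sum_iw^i|x^i|$. We call a norm \emph{monotone} if $0\le x\le x'$ implies $\|x\|\le\|x'\|$.

Requiring $z_T\le1$ loses nothing. Scaling down the first decision that overshoots, and playing $0$ afterwards, raises neither the hitting nor the switching cost.

\paragraph{The compulsory trade.}
\citet{CFL} serve any leftover demand in a final \emph{compulsory trade}, which their analysis charges at $U$ per unit with no switching cost. The last term of \eqref{eq:cost} makes this accounting explicit. One may instead insist on a \emph{hard deadline}: $z_T=1$, with every movement paid for. Our results carry over by the next lemma, proved in Appendix~\ref{app:hard}.

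\begin{lemma}\label{lem:hard}
Let $X=X_\square$, $\bar c=\max_Xc$ and $\bar cT\ge1$, and suppose $T$ is announced once $\bar c\,(T-t)<1$. Then our upper bounds hold under a hard deadline with $U$ replaced by $U+2\beta<2U$, and our lower bounds hold unchanged.
\end{lemma}

\paragraph{Online metric allocation with a long-term constraint.}
In \MAL, a unit of mass is distributed over an $n$-point metric space $(V,\dist)$, and moving it incurs the optimal transport cost. Point $a$ has throughput $c^a\in[0,1]$ and is called \OFF{} if $c^a=0$. The mass starts and ends at an \OFF{} point $o$. Dropping the coordinate of $o$ gives a \CFL{} instance on $X=\{x\ge0:\sum_{a\ne o}x^a\le1\}$ with the transport norm. This norm is monotone, since $\|x\|=\sum_a\dist(o,a)x^a$ for $x\ge0$. We assume that $V$ has diameter at most $U$. This is automatic if $o$ is the only \OFF{} point, or if the maximum defining $\beta$ ranges over all \OFF{} points as in \citet{CFL}.

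\paragraph{Competitive analysis.}
Let \OPT{} be the least cost of a schedule; note that $\OPT\ge L$. An algorithm is $r$-competitive if its expected cost is at most $r\cdot\OPT$ on every input. We write $\CR_T$ for the infimum of such $r$ over randomized algorithms that know $T$. Since \eqref{eq:cost} is convex, playing the expected decision of a randomized algorithm never costs more; \citet{Peak} make the same observation for a related problem. Thus we may randomize in upper bounds and assume determinism in lower bounds.

\section{Competitive Algorithms for General Norms}\label{sec:mix}

In this section, we explain why pseudo-cost minimization falls short, describe \MIX, and state matching bounds. The proofs are in Appendix~\ref{app:mix}. As in \citet{CFL}, $\alpha$ is the root in $(\frac U{U-2\beta},\frac UL)$ of
\begin{equation}\label{eq:alpha}
\frac{U-L-2\beta}{U-U/\alpha-2\beta}=e^{1/\alpha}.
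\end{equation}
It satisfies $\max\{\sqrt{U/(2L)},\,2\beta/L\}\le\alpha\le\sqrt{U/L}+2\beta/L$ (Appendix~\ref{app:upper}).

\paragraph{Challenges.}
\ALGone{} minimizes $f_t(x)+\|x-x_{t-1}\|-\int_{z_{t-1}}^{z_{t-1}+c(x)}\phi(u)\,du$, where $\phi(z)=U-\beta+(U/\alpha-U+2\beta)e^{z/\alpha}$. Its analysis uses the inequality $\OPT\ge\phi(z_T)-\beta$. This can fail when cheap service comes in limited amounts. Cheap purchases lower the threshold, and the algorithm then declines an offer that it needs.

\begin{proposition}\label{prop:alg1}
There is an instance with $d=1$, $\beta=0$ and linear costs on which \ALGone{} has ratio at least $\frac14\sqrt{\alpha U/L}=\Omega((U/L)^{3/4})$.
\end{proposition}

So Theorem~3.2 of \citet{CFL} does not hold for \ALGone{} in its stated generality. The value $\alpha$ is nevertheless correct, as we now show.

\paragraph{Algorithm description.}
Let $g_t(s)=\min\{f_t(x):x\in X,\ c(x)=s\}$, a convex function on $[0,\max_Xc]$. Define the \emph{supply} at price $\theta$ as the length $s_t(\theta)$ of the interval $\{s:g_t'(s)\le\theta\}$. A policy with fixed threshold $\theta$ buys this supply until its own demand is met, so its remaining demand is
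\[
R_t(\theta)=\Big(1-\sum_{\tau\le t}s_\tau(\theta)\Big)_+ .
\]
\MIX{} (Algorithm~\ref{alg:mix}) simulates all these policies and serves their average. A cheap purchase thus reduces the demand of every policy, and high thresholds remain available for later offers.

\begin{definition}[Threshold distribution]
Let $\nu$ have density $\alpha/(U-2\beta-\theta)$ on $[L,U/\alpha]$. By \eqref{eq:alpha}, it is a probability measure.
\end{definition}

\begin{algorithm}[t]
\caption{Threshold mixing (\MIX)}\label{alg:mix}
\begin{algorithmic}
\STATE \textbf{input:} threshold distribution $\nu$
\WHILE{a cost function $f_t$ is revealed}
\STATE compute $\bar s_t=\int(R_{t-1}(\theta)-R_t(\theta))\,d\nu(\theta)$
\STATE play $x_t\in\argmin\{f_t(x):x\in X,\ c(x)=\bar s_t\}$, with $x_t^i=0$ whenever $c^i=0$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:mix}
\MIX{} is $\alpha$-competitive for \CFL{} in every norm or seminorm.
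\end{theorem}

\paragraph{Tightness of the ratio.}
Our lower bound refines the adversary of \citet{CFL}. A player can spread its purchases over a long cheap block and pay almost no switching cost. To prevent this, the adversary interrupts and restarts each block many times.

\begin{theorem}\label{thm:lower}
Fix $X$, positive weights $c^i$, and a monotone norm. Then $\CR_T\to\alpha$ as $T\to\infty$.
\end{theorem}

This covers every weighted $\ell_p$ norm. Applying both theorems to the transport norm settles general metrics.

\begin{corollary}
\MIX{} is $\alpha$-competitive for \MAL{} on every finite metric space. On each such space with a single \OFF{} point, no randomized algorithm has a smaller ratio for all $T$.
\end{corollary}

\section{Horizon-aware Algorithms}\label{sec:prox}

In this section, we show that the long inputs behind Theorem~\ref{thm:lower} are unavoidable. We describe one algorithm, apply it in three geometries, and give lower bounds. The proofs are in Appendix~\ref{app:prox}.

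\paragraph{Algorithm description.}
The analysis of \MIX{} ignores the switching cost of \OPT. When $\beta$ is large, however, \OPT{} is cheap only if it moves slowly. The player can then follow it by starting at a tiny rate and growing that rate geometrically. This keeps movement proportional to the service delivered, at the price of a logarithmic delay. \PROX{} (Algorithm~\ref{alg:prox}) obtains this behavior from a regularizer.

\begin{definition}[Admissible regularizer]
A function $\Phi$, convex and continuously differentiable near $X$, is \emph{admissible} if there is a vector $b$ with $\ip{\nabla\Phi(x)-b}{v}\le\|v\|$ for all $x\in X$ and $v\in\mathbb R^d$.
\end{definition}

\begin{algorithm}[t]
\caption{Proximal thresholding (\PROX)}\label{alg:prox}
\begin{algorithmic}
\STATE \textbf{input:} margin $\theta>0$, admissible regularizer $\Phi$
\WHILE{a cost function $f_t$ is revealed and $z_{t-1}<1$}
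\STATE play $\displaystyle x_t\in\argmin_{x\in X:\ c(x)\le1-z_{t-1}}\ f_t(x)-(L+\theta)c(x)+\Phi(x)-\ip{\nabla\Phi(x_{t-1})}{x}$
\ENDWHILE
\STATE play $0$ in any remaining steps
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:prox}
Let $x$ be the schedule of \PROX{} and $y_t=\nabla\Phi(x_t)$. With no restriction on $\beta$:
\begin{enumerate}
\item[(a)] $y_t^i-y_{t-1}^i\le\theta c^i$ whenever $x_t^i>0$;
\item[(b)] the cost of \PROX{} is at most $L+\theta+M(x)+\frac U\theta(\OPT-L)$.
\end{enumerate}
\end{lemma}

It remains to choose $\Phi$ so that (a) forces $M(x)$ to be small. We begin with the original setting.

\begin{theorem}\label{thm:l1}
Suppose all $c^i,w^i$ are positive and $\|\cdot\|_w\le\|\cdot\|\le\Delta\|\cdot\|_w$. For suitable $\theta$ and $\Phi$, \PROX{} has competitive ratio at most
\[
1+\sqrt{\frac UL\big(1+2\Delta\ln(1+dT)\big)} .
\]
\end{theorem}

Weighted $\ell_1$ norms have $\Delta=1$. Every norm has some finite $\Delta$, unaffected by scaling the norm, so the bound does not grow with $\beta$. For example, the experiments of \citet{CFL} include $U/L=1250$, $\beta=U/5$, $d=5$ and $T\le24$. There $\alpha\ge500$, while our bound is below $117$.

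Next, by the \emph{$\ell_p^d$ problem} we mean $c(x)=\sum_ix^i$, $X=X_\square$ and $\|\cdot\|=\beta\|\cdot\|_p$. Let $1/p+1/q=1$. For $p>1$ we obtain a bound free of the dimension.

\begin{theorem}\label{thm:lp}
Let $p\in(1,\infty]$ and $\beta\ge\sqrt{UL}$. The $\ell_p^d$ problem has an algorithm with competitive ratio
\[
O\Big(q\,\sqrt{U/L}\,\big(\beta/\sqrt{UL}\big)^{1/(2q+1)}\ln^{2/3}(eT)\Big).
\]
\end{theorem}

For metric allocation, the geometry costs only logarithmic factors.

\begin{theorem}\label{thm:metric}
On every $n$-point metric space, \MAL{} has an algorithm with competitive ratio $O\big(\sqrt{U/L}\,\ln^{3/2}(enTU/L)\big)$.
\end{theorem}

The parameters above depend on $T$, but restarts remove this dependence.

\begin{proposition}\label{prop:anytime}
Theorems~\ref{thm:l1}--\ref{thm:metric} hold, up to an absolute constant factor, when $T$ is unknown.
\end{proposition}

\paragraph{Tightness at finite horizons.}
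We use the parameters
\[
\Lambda=L+2\beta/T,\qquad\sigma=\sqrt{U/\Lambda},\qquad\rho=\beta/\sqrt{U\Lambda}.
\]
Note that $L\le\Lambda\le3L$ when $T\ge\beta/L$.

\begin{theorem}\label{thm:tight}
Let $T\ge2$. The following bounds hold with absolute constants.
\begin{enumerate}
\item[(a)] For the $\ell_1^d$ problem, $\CR_T=\Theta\big(\sigma\min\{1+\rho,\sqrt{\ln(1+dT)}\}\big)$.
\item[(b)] For the $\ell_p^d$ problem with $p\in(1,\infty]$, let $Q=\sigma\min\{(1+\rho)^{1/(2q+1)},d^{1/(2q)}\}$. Then $\CR_T=\Omega(Q)$, and $\CR_T=O\big(qQ\ln^{2/3}(edT)\big)$ if $T\ge\beta/L$.
\end{enumerate}
\end{theorem}

In particular, let $\beta=\Theta(U)$, and let $d$ and $T$ lie between $U/L$ and a fixed power of it. Then $\CR_T=\widetilde\Theta((U/L)^{(2p-1)/(3p-1)})$ for each fixed $p$. By Theorem~\ref{thm:lower}, all these ratios tend to the same value $\alpha=\Theta(U/L)$ as $T\to\infty$.

\section{Conclusion}

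Over unbounded horizons, the ratio $\alpha$ is achievable in every norm and metric and is optimal for all monotone norms. Over finite horizons it can be improved by a polynomial factor, and the improvement depends on the norm. We leave three questions open. (i) What are the exact logarithmic factors for $\ell_p$ with $p>1$ and for general metrics? (ii) What is the exact limiting ratio for a given non-monotone norm? (iii) What is the best trade-off between consistency and robustness for these problems when untrusted advice is available?

\appendix
\section*{Appendix}

\section{Proofs for Section~\ref{sec:prob} (Preliminaries)}\label{app:hard}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
An instance with bound $U$ is also an instance with bound $U'=U+2\beta$. Run the given algorithm with $U'$ to obtain $x_t$, and put $r_t=\min\{1-z_t,\ \bar c\,(T-t)\}$. Then $r_0=1$, $r_T=0$, and $c(x_t)\le r_{t-1}-r_t\le\bar c$. Raise coordinates of $x_t$ having $c^i>0$ until the service equals $r_{t-1}-r_t$, and play the result.

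This meets the deadline. The added service totals $1-z_T$, and each added unit costs at most $U$ in hitting cost and $2\beta$ in switching cost. So the total is at most \eqref{eq:cost} with $U'$. A hard deadline can only increase \OPT, which proves the claim for upper bounds. In all our lower bounds the offline schedule serves the whole demand, so it remains feasible.
\end{proof}

\section{Proofs for Section~\ref{sec:mix} (General Norms)}\label{app:mix}

\subsection{Proof of Proposition~\ref{prop:alg1}}

Let $n=\lceil\sqrt{U/(\alpha L)}\rceil\le2\sqrt{U/(\alpha L)}$, $X=[0,1]$ and $c(x)=x/n$. For $\beta=0$, the function $\phi$ is strictly decreasing, $\phi(1)=L$, and $|\phi'|=(U-\phi)/\alpha\le U/\alpha$ on $[0,1]$. Present $Lc(x)$ for $n-1$ steps, then $\phi(1-1/n)c(x)$ once, and then $Uc(x)$ for many steps.

\ALGone{} plays $1$ in the first $n-1$ steps and then plays $0$ until the compulsory trade. It pays at least $U/n$. Playing $1$ in the first $n$ steps costs $L+(\phi(1-1/n)-L)/n\le L+U/(\alpha n^2)\le2L$. The ratio is at least $U/(2Ln)\ge\frac14\sqrt{\alpha U/L}$. \qed

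\subsection{Proof of Theorem~\ref{thm:mix}}\label{app:upper}

We bound both \OPT{} and the cost of \MIX{} in terms of $R=R_T$. This function is nonincreasing, and it equals $1$ on $[0,L)$ because $g_t'\ge L$.

\begin{lemma}\label{lem:opt}
$\OPT\ge\int_0^UR(\theta)\,d\theta$.
\end{lemma}
\begin{proof}
The function $g_t$ is convex and continuous with $g_t(0)=0$. Hence $g_t(s)=\int_0^sg_t'=\int_0^\infty(s-s_t(\theta))_+\,d\theta$. A schedule serving $a_t$ at time $t$ therefore costs at least
\[
\int_0^U\Big[\sum_t(a_t-s_t(\theta))_++1-\sum_ta_t\Big]d\theta .
\]
The integrand is nonnegative and at least $1-\sum_ts_t(\theta)$.
\end{proof}

\begin{lemma}\label{lem:alg}
For any distribution $\nu$, \MIX{} costs at most $\int\big[(\theta+2\beta)(1-R(\theta))+UR(\theta)\big]d\nu(\theta)$.
\end{lemma}
\begin{proof}
We have $0\le R_{t-1}(\theta)-R_t(\theta)\le s_t(\theta)$, so $\bar s_t$ is a feasible service level. By \eqref{eq:grad}, zeroing coordinates with $c^i=0$ does not change $f_t$, so the required $x_t$ exists. Since $g_t(s)\le\theta s$ for $s\le s_t(\theta)$, Jensen's inequality gives
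\[
f_t(x_t)=g_t(\bar s_t)\le\int\theta\,(R_{t-1}(\theta)-R_t(\theta))\,d\nu(\theta).
\]
Also $\|x_t\|\le\beta c(x_t)$, so $M(x)\le2\beta z_T$. Sum over $t$ and use $z_T=\int(1-R)\,d\nu$.
\end{proof}

The integrand in Lemma~\ref{lem:alg} equals $U-(U-2\beta-\theta)(1-R(\theta))$. For our choice of $\nu$, the cost is thus at most
\[
U-\alpha\int_L^{U/\alpha}(1-R(\theta))\,d\theta=\alpha\int_0^{U/\alpha}R(\theta)\,d\theta\le\alpha\,\OPT,
\]
which proves the theorem. \qed

\medskip
To estimate $\alpha$, note that $\int(U-2\beta-\theta)\,d\nu=U-\alpha L$, so $\alpha L=2\beta+\int\theta\,d\nu$. The density of $\nu$ is increasing, so its mean lies in $[U/(2\alpha),U/\alpha]$. The bounds stated after \eqref{eq:alpha} follow.

\subsection{Proof of Theorem~\ref{thm:lower}}

By Theorem~\ref{thm:mix}, it suffices to fix $r<\alpha$ and rule out a deterministic $r$-competitive algorithm for all large $T$. Choose $k$ with $\|e_k\|=\beta c^k$. Define $\mathrm{Up}(x)=Uc(x)$ and $\mathrm{Down}_y(x)=Uc(x)-(U-y)c^kx^k$. For $y\in[L,U/\alpha]$ we have $y+2\beta<U$. Monotonicity gives $\|x\|\ge\beta c^kx^k$ on $X$, and hence
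\begin{equation}\label{eq:down}
\mathrm{Down}_y(x)+2\|x\|\ge(y+2\beta)c(x).
\end{equation}

\paragraph{The adversary.}
Fix integers $J,m$ and a real $\eta\in(0,\frac12]$, with $m$ large enough that $e_k/(mc^k)\in X$. A \emph{round at price $y$} presents $\mathrm{Down}_y$ for up to $m$ steps. It is \emph{interrupted} after its $j$th step if the player serves more than $\eta^{m+1-j}$ in that step. If this never happens, the round is \emph{complete}. In both cases the round ends with $m'=\lceil\eta^{-m-1}\rceil$ copies of Up. In one of these, called the round's \emph{quiet step}, the player serves at most $\eta^{m+1}$.

Let $U/\alpha=y_0>\dots>y_J=L$ be equally spaced. For $i=0,\dots,J$ in turn, level $i$ repeats rounds at price $y_i$ until one is complete. Each interrupted round serves more than $\eta^m$, so all levels end within $(\eta^{-m}+J+1)(m+m')$ steps. Let $T$ be at least this number. The instance $I_i$ consists of levels $0,\dots,i$, padded with Up. Playing $e_k/(mc^k)$ in the $m$ cheap steps of its last round gives $\OPT(I_i)\le y_i+2\beta/m$.

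\paragraph{The cost of a round.}
Charge each round its hitting costs, together with the movement from the previous quiet step (or time $0$) to its own quiet step. We compare this charge with $y+2\beta$ times the round's service. Service during Up steps costs $U\ge y+2\beta$ per unit, so it causes no shortfall.

Suppose the round is interrupted at a decision $x$, and let $a=c(x)>\eta^m$. Its earlier steps serve at most $2\eta a$, and its movement is at least $2\|x\|-2\beta\eta a$. By \eqref{eq:down}, the shortfall is at most $3U\eta a$. In a complete round, the cheap steps serve at most $2\eta$, so the shortfall is at most $2U\eta$. The shortfalls therefore total at most $(2J+5)U\eta$.

\paragraph{The ratio.}
Let $\zeta_i$ be the service in level $i$. Put $b_i=U-2\beta-y_i$, $S_i=\sum_{j\le i}b_j\zeta_j$ and $S_{-1}=0$. The player's cost on $I_i$ is at least $U-S_i-(2J+5)U\eta$. Competitiveness gives
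\[
S_i\ge U-ry_i-E,\qquad\text{where } E=(2J+5)U\eta+2r\beta/m .
\]
Now $\sum_i\zeta_i=\sum_i(S_i-S_{i-1})/b_i$. Since the $b_i$ are positive and increasing, this expression is nondecreasing in each $S_i$. Therefore
\[
1\ge\sum_i\zeta_i\ge\frac{U-rU/\alpha-E}{b_0}+r\sum_{i=1}^J\frac{y_{i-1}-y_i}{b_i}.
\]
The last sum tends to $\int_L^{U/\alpha}\frac{dy}{U-2\beta-y}=1/\alpha$ as $J\to\infty$. Take $J$ large, and then $m$ large and $\eta$ small. The right side approaches $(1-r/\alpha)U/b_0+r/\alpha$, which exceeds $1$ because $b_0<U$. This is a contradiction. \qed

\section{Proofs for Section~\ref{sec:prox} (Horizon-aware Algorithms)}\label{app:prox}

Throughout, $N\le T$ is the number of steps in which \PROX{} solves its minimization problem. Thus $x_{N+1}=x_0=0$ and $y_{N+1}=y_0$.

\subsection{Proof of Lemma~\ref{lem:prox}}

Let $F_t=f_t-(L+\theta)c$. First-order optimality gives, for every $u$ feasible at step $t$,
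\begin{equation}\label{eq:foc}
F_t(x_t)-F_t(u)\le\ip{y_t-y_{t-1}}{u-x_t}.
\end{equation}
For (a), take $u=x_t-\varepsilon e_i$ with small $\varepsilon>0$. The left side is at least $-\varepsilon\theta c^i$ by \eqref{eq:grad}, and the right side is $-\varepsilon(y_t^i-y_{t-1}^i)$.

For (b), let $u_1,\dots,u_N$ satisfy \eqref{eq:foc}, and set $u_0=u_{N+1}=0$. Summation by parts gives
\[
\sum_{t=1}^N\big(F_t(x_t)-F_t(u_t)\big)\le\sum_{t=0}^N\ip{y_t}{u_t-u_{t+1}}-\sum_{t=0}^N\ip{y_t}{x_t-x_{t+1}}\le M(u).
\]
Here the first sum on the right is unchanged when $y_t$ is replaced by $y_t-b$, so it is at most $M(u)$. The second is at least $\sum_t(\Phi(x_t)-\Phi(x_{t+1}))=0$ by convexity. Write $H(u)=\sum_t(f_t-Lc)(u_t)\ge0$ and $z(u)=\sum_tc(u_t)$. We have shown
\begin{equation}\label{eq:regret}
H(x)-\theta z(x)\le H(u)-\theta z(u)+M(u).
\end{equation}
This always holds for $u=0$. If the demand is never completed, the constraint $c(x)\le1-z_{t-1}$ is slack at every step. Then each $x_t$ is a minimizer over all of $X$, and \eqref{eq:regret} holds for every sequence $u$ in $X$.

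Any schedule costs $L+M+H+(U-L)(1-z)$, and we bound the last two terms for $x$. If $\theta>U-L$, they total at most $U-L<\theta$. If $z(x)=1$, they total at most $\theta$, by \eqref{eq:regret} with $u=0$. Otherwise, an optimal $u$ gives $H(x)+\theta(1-z(x))\le\OPT-L$, so they total at most $(U/\theta)(\OPT-L)$. \qed

\medskip
In particular, if $M(x)\le A$ on every input, the competitive ratio is at most
\begin{equation}\label{eq:ratio}
\max\{1+(\theta+A)/L,\ U/\theta\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:l1}}\label{app:l1}

Let $K=\ln(1+dT)$, $\delta^i=1/(c^idT)$, and
\[
\Phi(x)=\frac2K\sum_iw^i\big[(x^i+\delta^i)\ln(1+x^i/\delta^i)-x^i\big].
\]
Since $c^ix^i\le1$ on $X$, we have $\partial_i\Phi=\frac{2w^i}K\ln(1+x^i/\delta^i)\in[0,2w^i]$. So $\Phi$ is admissible with $b=w$. If $x_t^i>x_{t-1}^i$, Lemma~\ref{lem:prox}(a) gives
\[
w^i(x_t^i-x_{t-1}^i)\le w^i(x_t^i+\delta^i)\ln\frac{x_t^i+\delta^i}{x_{t-1}^i+\delta^i}\le\frac{K\theta}2c^i(x_t^i+\delta^i).
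\]
Summed over $i$ and $t$, the weighted increases are at most $\frac{K\theta}2(z_T+1)\le K\theta$. The weighted decreases have the same total. Hence $M(x)\le2\Delta K\theta$ for every $\theta$. Now take $\theta=\sqrt{UL/(1+2\Delta K)}$ in \eqref{eq:ratio}. \qed

\subsection{Proof of Theorem~\ref{thm:lp}}

We may assume $p<\infty$. For $p=\infty$, use a finite $p'\ge2$ with $d^{1/p'}\le2$. This changes the norm by a factor of at most $2$ and does not increase the exponent $1/(2q+1)$.

\paragraph{The regularizer.}
For $u\ge0$ let $h(u)=(e^{u/q}-1)^q$. Then
\begin{equation}\label{eq:h}
h'=h^{1/p}+h,\qquad h(u)\ge(u/q)^q.
\end{equation}
In particular $h$ is strictly convex and $h(0)=h'(0)=0$. For $\lambda\in(0,1]$ to be chosen, set
\[
K=\ln(eT),\qquad\mu=\lambda K,\qquad\kappa=q\lambda^{-1/q}/\beta,\qquad\theta=\lambda/\kappa .
\]
On $\mathbb R^d$ define $G(y)=\mu\sum_ih(\kappa|y^i|)$ and $\Psi(y)=e^{G(y)-K}/\kappa$. The function $\Psi$ is differentiable, strictly convex and superlinear. So its conjugate $\Phi=\Psi^*$ is continuously differentiable on $\mathbb R^d$, and $\nabla\Phi=(\nabla\Psi)^{-1}$ \citep[\S26]{Rock}.

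Let $x\in X$ and $y=\nabla\Phi(x)$. Each $y^i$ has the same sign as $x^i$, and
\[
x=sv,\qquad\text{where } s=e^{G(y)-K}\text{ and } v^i=\mu h'(\kappa y^i).
\]
By \eqref{eq:h}, $c(x)\ge sG$. So $s\le c(x)\le1$ if $G\ge1$, and $s\le1/T$ otherwise. In both cases,
\begin{equation}\label{eq:s}
G\le K\qquad\text{and}\qquad s\le c(x)+1/T.
\end{equation}
It follows that $\sum_i(\kappa y^i/q)^q\le G/\mu\le1/\lambda$, that is, $\|y\|_q\le\beta$. Thus $\Phi$ is admissible with $b=0$.

\paragraph{The switching cost.}
All sums over $t$ below run from $1$ to $N+1$. Let $s_t,v_t,G_t$ correspond to $x_t$. Put $h_t^i=h(\kappa y_t^i)$ and $D_t=\sum_i|h_t^i-h_{t-1}^i|$. Since $y_t^i=0$ when $x_t^i=0$, Lemma~\ref{lem:prox}(a) gives $\kappa(y_t^i-y_{t-1}^i)\le\lambda$ for every $i$. By convexity of the exponential and of $h$,
\[
s_t-s_{t-1}\le s_t(G_t-G_{t-1})\le s_t\mu\sum_i(h_t^i-h_{t-1}^i)_+\le\lambda c(x_t).
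\]
As $s_{N+1}=s_0$, this gives $\sum_t|s_t-s_{t-1}|\le2\lambda$. Using $|a|=2a_+-a$, it also gives $s_t\mu D_t\le2\lambda c(x_t)-(s_t-s_{t-1})$, so $\sum_ts_t\mu D_t\le2\lambda$. By \eqref{eq:s}, $\sum_ts_t\le3$.

Next, \eqref{eq:h} and $|a^{1/p}-b^{1/p}|\le|a-b|^{1/p}$ give
\[
\|v_t-v_{t-1}\|_p\le\mu(D_t^{1/p}+D_t)\le\mu(1+2D_t),
\]
and likewise $\|v_t\|_p\le\mu+2G_t\le3K$. Since $x_t-x_{t-1}=(s_t-s_{t-1})v_{t-1}+s_t(v_t-v_{t-1})$,
\[
M(x)\le\beta(6K\lambda+3\mu+4\lambda)\le13\beta K\lambda .
\]

\paragraph{The ratio.}
We have $\theta=\beta\lambda^{1+1/q}/q\le\beta K\lambda$. By \eqref{eq:ratio}, the ratio is at most the larger of $1+14\beta K\lambda/L$ and $qU/(\beta\lambda^{1+1/q})$. Choose $\lambda=(UL/(K\beta^2))^{q/(2q+1)}\le1$. Then
\[
\frac{\beta K\lambda}L=\frac U{\beta\lambda^{1+1/q}}=\sqrt{\frac UL}\Big(\frac\beta{\sqrt{UL}}\Big)^{\frac1{2q+1}}K^{\frac{q+1}{2q+1}},
\]
and $\frac{q+1}{2q+1}\le\frac23$. \qed

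\subsection{Proof of Theorem~\ref{thm:metric}}

Let $\Gamma=\ln(enTU/L)$. We run \PROX{} on a random tree of depth $O(\Gamma)$.

\paragraph{The tree.}
\citet{FRT} show that every $n$-point metric is dominated by a random ultrametric that stretches each distance by $O(\log n)$ in expectation. Apply this after adding $L/(T+1)$ to all nonzero distances. Round the resulting distances up to powers of two, and cap them at the least power of two that is at least $2U$. The result is still a dominating ultrametric with expected stretch $O(\log n)$.

Represent it by a rooted tree with leaf set $V$. Each internal node $u$ has a label $\ell_u\le4U$, labels at least halve along each edge, and the distance between two leaves is the label of their lowest common ancestor. The depth is $D=O(\Gamma)$. The switching cost $M'$ in this tree satisfies $M\le M'$ for every schedule, and $\mathbb E M'=O(\log n)(M+L)$ for every fixed schedule. Hence the optimum $\OPT'$ in the tree has $\mathbb E\,\OPT'=O(\Gamma)\OPT$. From now on, $\|\cdot\|$ is the transport norm of the tree.

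\paragraph{The regularizer.}
Set $\theta=\sqrt{UL/\Gamma}$, $\delta=\theta/(U(T+1))\le\frac12$, $K=\ln(n/\delta)=O(\Gamma)$ and $\tau_u=\ell_u/(2K)$. For $x\in X$, restore the coordinate of $o$ and let $\pi^a=(1-\delta)x^a+\delta/n$. Let $\pi^u$ be the mass below node $u$. Summing over edges from a parent $u$ to a child $v$, define
\[
\Phi(x)=\frac1{1-\delta}\sum_{u\to v}\tau_u\pi^v\ln\frac{\pi^v}{\pi^u}.
\]
This is convex because $(a,b)\mapsto a\ln(a/b)$ is. For any node, let $Y$ at that node be the sum of $\tau_u\ln(\pi^v/\pi^u)$ over the edges leading to it from the root. Differentiating shows that $y=\nabla\Phi(x)$ has $y^a=Y^a-Y^o$. We set $y^o=0$.

Each logarithm lies in $[-K,0]$. So $Y^a-Y^u\in[-\ell_u,0]$ for every leaf $a$ below $u$, and $y$ is $1$-Lipschitz in the tree metric. Thus $\Phi$ is admissible with $b=0$, and $|y^a|\le4U$.

\paragraph{The switching cost.}
For arbitrary $y\in\mathbb R^V$, put $W^a=y^a$ at the leaves and $W^u=\tau_u\ln\sum_{v:u\to v}e^{W^v/\tau_u}$ at internal nodes. Let $\Psi(y)$ be the value at the root, a convex function. Its gradient $P=P(y)$ is the law of the leaf reached by starting at the root and following each edge $u\to v$ with probability $e^{(W^v-W^u)/\tau_u}$. If $y=\nabla\Phi(x)$, induction from the leaves gives $W^u=Y^u-Y^o$, and so $P(y)=\pi$.

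The derivative $\partial W^u/\partial y^a$ is $P^a/P^u$ if $a$ lies below $u$, and $0$ otherwise. Therefore
\[
\frac{\partial P}{\partial y^a}=P^a\sum_{u\to v\text{ on the path to }a}\frac{P(\cdot\mid v)-P(\cdot\mid u)}{\tau_u}.
\]
Both conditional laws are supported below $u$, so their difference has norm at most $\ell_u$. Hence $\|\partial P/\partial y^a\|\le2KD\,\partial_a\Psi$. Integrating along a segment,
\[
\|P(y')-P(y)\|\le2KD\,(\Psi(y')-\Psi(y))\qquad\text{whenever } y\le y'.
\]
Pass from $y_{t-1}$ to $y_t$ through their coordinatewise minimum $m_t$. Using $y_{N+1}=y_0$ and then convexity,
\[
\sum_{t=1}^{N+1}\|\pi_t-\pi_{t-1}\|\le4KD\sum_{t=1}^{N+1}\big(\Psi(y_t)-\Psi(m_t)\big)\le4KD\sum_{t=1}^{N+1}\ip{\pi_t}{(y_t-y_{t-1})_+}.
\]
By Lemma~\ref{lem:prox}(a), each inner product is at most $\theta c(x_t)+8U\delta$, so they total at most $9\theta$. Dividing by $1-\delta$ gives $M'(x)\le72KD\theta$.

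By Lemma~\ref{lem:prox}(b), the expected cost is at most $L+O(\Gamma^2\theta)+O(\Gamma U/\theta)\OPT=O(\Gamma^{3/2}\sqrt{U/L})\OPT$. \qed

\subsection{Proof of Proposition~\ref{prop:anytime}}

For the three theorems, let $a=3d$, $a=3$ and $a=\lceil3nU/L\rceil$ respectively. Split time into epochs of lengths $T_j=a^{2^j}$, $j\ge0$. In epoch $j$, restart \PROX{} from the origin on the remaining demand, with the parameters for horizon $T_j$. Let $\theta_j$ be its margin and $A_j$ the bound on its switching cost proved above. Those bounds only use that the service is at most $1$, so they still apply. Omitting the visit to the origin between epochs cannot increase the cost.

By \eqref{eq:regret} with $u=0$, epoch $j$ contributes at most $\theta_j$ to $H(x)$. If the demand is never completed, apply \eqref{eq:regret} to the restriction of an optimal schedule $u$ to epoch $j$. This restriction has switching cost at most $M(u)$. So in that epoch, $u$ serves at most $\OPT/\theta_j$ more than the player. As $U(1-z(u))\le\OPT$, the total cost is in every case at most
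\[
L+\OPT+\sum_j\Big(\theta_j+A_j+\frac U{\theta_j}\OPT\Big).
\]
For Theorem~\ref{thm:metric}, this holds in expectation with a factor $O(\log n)$ on the last term.

Our bound on the $j$th summand is proportional to a power of $2^j\ln a$ with exponent in $[\frac12,\frac32]$. So the sum is at most a constant times the bound for the last epoch. That epoch has $j=0$ or $T_j<T^2$, and the claim follows. \qed

\subsection{Proof of Theorem~\ref{thm:tight}}

\paragraph{Upper bounds.}
For $p=1$, every schedule has $M\ge2\beta z_T/T$, so $\OPT\ge\Lambda$. Run \MIX{} with $\nu$ concentrated at $\theta=\sqrt{U\Lambda}$. By Lemmas~\ref{lem:opt} and~\ref{lem:alg}, it costs at most $\theta+2\beta+(U/\theta)\OPT\le2\sigma(1+\rho)\OPT$. Alternatively, run \PROX{} as in Appendix~\ref{app:l1} with $\theta=\sqrt{U\Lambda/(1+2K)}$. By Lemma~\ref{lem:prox}(b), its ratio is at most $1+2\sigma\sqrt{1+2K}$. This proves the upper bound in (a).

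For (b), we have $\Lambda=\Theta(L)$. If $\beta<\sqrt{UL}$, use Theorem~\ref{thm:mix}. Otherwise use the better of Theorem~\ref{thm:lp} and Theorem~\ref{thm:l1}, the latter with $w^i=\beta d^{-1/q}$ and $\Delta=d^{1/q}$.

\paragraph{A template for the lower bounds.}
Fix a deterministic player. All costs will be linear, so each coordinate has a \emph{price}. An \emph{$(A,B)$-trap} is an adversary that plays a prefix of at most $T/2$ steps and ensures one of two outcomes:
\begin{enumerate}
\item[(i)] the player's cost is at least $A$ on every continuation;
\item[(ii)] the player has served at most $1/2$, and some schedule of cost at most $B$ serves the whole demand within the prefix.
\end{enumerate}
After (i), set all remaining prices to $L$, so that $\OPT\le L+4\beta/T\le2\Lambda$. After (ii), set them to $U$. A trap therefore gives
\begin{equation}\label{eq:trap}
\CR_T\ge\min\{A/(2\Lambda),\ U/(2B)\}.
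\end{equation}
For example, offering the price $\sqrt{U\Lambda}$ for $\lfloor T/2\rfloor\ge T/3$ steps is a trap with $A=\frac12\sqrt{U\Lambda}$ and $B=\sqrt{U\Lambda}+6\beta/T\le4\sqrt{U\Lambda}$. Thus $\CR_T\ge\sigma/8$ for every $p$.

The other traps use only the prices $L$ (\emph{cheap}) and $U$, and have $A\le\beta/2$. Let $\tilde x$ be the player's schedule restricted to the cheap coordinates of the prefix, and zero elsewhere. Let $\tilde z$ be its service. Deleting a unit of service at price $U$ adds at most $2\beta\le U$ to the switching cost, so the player pays at least $M(\tilde x)$. If the player serves more than $1/2$ in the prefix while $\tilde z<1/4$, it pays at least $U/4\ge A$. So when the schedule in (ii) exists, it suffices to show that $\tilde z\ge1/4$ implies $M(\tilde x)\ge A$. Below, service refers to $\tilde x$, and $j,k$ are positive integers.

\paragraph{Halving ($p=1$, $d\ge2^k$).}
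Start with $2^k$ cheap coordinates and play $k$ stages of $j$ steps. After each stage, permanently raise to $U$ the price of the half of the cheap coordinates that served more in that stage. Each such coordinate has total variation at least $2/j$ times its service in that stage. Hence $M(\tilde x)\ge\beta\tilde z/j$. One coordinate is cheap throughout, so this is a trap of length $kj$ with
\begin{equation}\label{eq:AB}
A=\frac\beta{8j},\qquad B=L+\frac{2\beta}{kj}.
\end{equation}

\paragraph{Repetition (any $p$ and $d$).}
Let $\varepsilon=e^{-k}/8$. A round makes only the first coordinate cheap, for up to $kj$ steps, and ends with one step in which nothing is cheap. Its cheap part is interrupted as soon as a step serves an amount $a>(\varepsilon+S)/j$, where $S$ is the round's earlier service. Stop after the first uninterrupted round, or after $\lceil1/\varepsilon\rceil$ rounds.

An interrupted round serves at most $2ja$ and contributes at least $2\beta a>2\beta\varepsilon/j$ to $M(\tilde x)$. If all rounds are interrupted, then $M(\tilde x)\ge2\beta/j$, which gives (i). Otherwise the last round has $kj$ cheap steps and serves at most $\varepsilon(1+1/j)^{kj}\le1/8$. If $\tilde z\ge1/4$, the other rounds then serve at least $1/8$, so $M(\tilde x)\ge\beta/(8j)$. This is a trap with the parameters \eqref{eq:AB} and length at most $18kje^k$.

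\paragraph{Lower bound in (a).}
We use $\beta/\Lambda=\sigma\rho$, $U/\beta=\sigma/\rho$, $\rho\le\sigma/2$ and $\rho^2\le T/4$. Let
\[
k=\Big\lfloor\min\big\{\rho^2,\ \max\{\log_2d,\ \tfrac14\ln(T/324)\}\big\}\Big\rfloor .
\]
Suppose $k\ge1$, and let $j=\lfloor\rho/\sqrt k\rfloor\ge1$. Then $kj\le\rho\sqrt k\le T/4$, so halving fits in $T/2$ steps if $k\le\log_2d$. Otherwise $k\le\frac14\ln(T/324)$, and repetition fits because $18kje^k\le9\sqrt T e^{2k}\le T/2$. By \eqref{eq:trap} and \eqref{eq:AB},
\[
\CR_T\ge\min\Big\{\frac{\sigma\rho}{16j},\ \frac{\sigma^2}4,\ \frac{\sigma kj}{8\rho}\Big\}\ge\frac{\sigma\sqrt k}{16}.
\]
Together with $\CR_T\ge\sigma/8$, this proves (a), since $\max\{1,k\}=\Omega(\min\{(1+\rho)^2,\ln(1+dT)\})$.

\paragraph{Lower bound in (b).}
Let $k=\lfloor\min\{d/2,\ \rho^{2q/(2q+1)}\}\rfloor$. If $k=0$, the bound $\sigma/8$ suffices. Otherwise let $j=\lfloor\rho k^{-1-1/(2q)}\rfloor\ge1$, so that $kj\le\rho\le T/4$.

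Start with $2k$ cheap coordinates and play $k$ stages of $j$ steps. After each stage, permanently raise to $U$ the price of the single cheap coordinate that served most in it. If the stage serves $S$, that coordinate of $\tilde x$ reaches at least $S/(2kj)$ during the stage and is zero just after it. So the moves from $t$ to $t+1$, for $t$ in the stage, cost at least $\beta S/(2kj)$. These sets of moves are disjoint, so $M(\tilde x)\ge\beta\tilde z/(2kj)$, and we may take $A=\beta/(8kj)$.

Playing $1/(k^2j)$ on each of the $k$ surviving coordinates throughout the prefix gives $B=L+2\beta k^{-1-1/q}/j$. By \eqref{eq:trap},
\[
\CR_T\ge\min\Big\{\frac{\sigma\rho}{16kj},\ \frac{\sigma^2}4,\ \frac{\sigma k^{1+1/q}j}{8\rho}\Big\}\ge\frac{\sigma k^{1/(2q)}}{16}=\Omega(Q).
\]
This completes the proof. \qed

\end{document}
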